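\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\n}{{\mathfrak{n}}}
\newcommand{\M}{{\mathfrak{M}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calN}{{\mathcal{N}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
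\DeclareMathOperator{\sxdeg}{sxdeg}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Extension degree of convex hulls of curves]
{The exact semidefinite extension degree\\of convex hulls of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semidefinite extension degree $\sxdeg(K)$ of a convex set $K$ is
the least block size that suffices for a lifted semidefinite
description of $K$. Scheiderer proved
$\sxdeg(K)\le1+\lfloor\frac n2\rfloor$ for the closed convex hull $K$
of a semialgebraic curve in $\R^n$. We replace this inequality by an
exact formula, valid for the convex hull as well as for its closure.
It is stated in terms of sequences with positive semidefinite Hankel
blocks. For a generic smooth compact curve it gives
$\sxdeg(K)=1+\lfloor\frac12\min\{\mu,n\}\rfloor$, where $\mu$ is the
highest order of contact with a supporting hyperplane. No formula of
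this elementary kind holds for all curves, since $\sxdeg$ turns out
not to be semialgebraic in families of curves. If no closure is taken,
the optimal general bound is $1+\lceil\frac n2\rceil$.
\end{abstract}

\maketitle


\section*{Introduction}

To optimize over a convex set $K\subset\R^n$ by semidefinite
programming, one needs a description
\begin{equation}\label{lift}
K\>=\>\bigl\{x\in\R^n\colon\exists\,v\in\R^m\ \
A_1(x,v)\succeq0,\dots,A_r(x,v)\succeq0\bigr\}
\end{equation}
by linear matrix inequalities (LMIs), where the $A_i$ are symmetric
matrices with affine-linear entries. Since large matrices are
expensive, one would like to keep each $A_i$ small. The least $d$ for
which all $A_i$ can be taken of size at most $d$ is Averkov's
\emph{semidefinite extension degree} $\sxdeg(K)$ \cite{av}. Polyhedra
are the sets of degree at most one, and the sets of degree at most two
are those accessible to second-order cone programming.

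Let $K$ be the closed convex hull of a one-dimensional semialgebraic
set $S\subset\R^n$. Scheiderer showed that $\sxdeg(K)$ is finite
\cite{sch:curv}, and later \cite{sch:n} that
\begin{equation}\label{schbound}
\sxdeg(K)\>\le\>1+\lfloor\tfrac n2\rfloor.
\end{equation}
The planar case \cite{sch:sxdeg} and, with Averkov, the monomial case
\cite{avsch} had been settled earlier. Lower bounds go back to Fawzi
\cite{fw} and Averkov \cite{av}, and rest on neighborliness. They give
equality in \eqref{schbound} for rational normal curves of even
degree. But \eqref{schbound} depends only on the ambient dimension,
and it leaves open the value of $\sxdeg(K)$ for a given curve.

Our main result (Theorem \ref{mainthm}) identifies this value.
Parametrize a half-branch of $S$ by a series
$\gamma(t)=\sum_j\gamma_jt^j$. The barycenter of a probability measure
on the branch is $\sum_jy_j\gamma_j$, where the $y_j$ are the moments
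of the measure. Now allow all sequences $y$ that pass the Hausdorff
moment test with Hankel matrices of size $d$. Then $\sxdeg(K)\le d$
holds if and only if, on every half-branch and after a suitable
substitution $t\mapsto\eps t^N$, these ``fake barycenters'' still lie
in $K$. For $d\ge2$, the same criterion applies to the convex hull
itself.

From this we deduce that $n$ in \eqref{schbound} may be replaced by an
order of contact between $S$ and its supporting hyperplanes (Theorem
\ref{contactthm}), and that the improved bound is an equality for
generic curves (Theorem \ref{genericthm}). One would hope for a
formula of this type that covers all curves. We show that there is
none: in an explicit two-parameter family of curves in $\R^6$, the
condition $\sxdeg(K)\le3$ is not semialgebraic (Theorem
\ref{nonsathm}). Finally, the sharp bound for convex hulls without
closure is $1+\lceil\frac n2\rceil$ (Theorem \ref{openthm}). For
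instance, the convex hull of $\{(t,t^2,t^3)\colon t>0\}$ is not
second-order cone representable, although its closure is. Our formula
involves a quantifier over $N$, and we do not claim that it yields an
algorithm.

Several ingredients come from earlier work. The use of tensor products
with real closed fields is due to Scheiderer \cite{sch:sxdeg}, and the
averaging over several local parameters in Section~\ref{denoms} is
adapted from \cite[Sect.~6]{sch:n}. The cones of polynomials dual to
our sequences appear in the sparse positivstellensatz of \cite{avsch},
and Proposition \ref{sparse} is a local version of that result.
Obstructing lifts by linear maps that preserve LMIs is an idea used by
Bodirsky, Kummer and Thom \cite{bkt}. In place of the Schur polynomials
of \cite{avsch,sch:n} we use a form of Descartes' rule that tolerates
units. The inequality \eqref{schbound} is not assumed, so it receives
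a new proof as well.

The results are stated in Section~\ref{results}, and
Section~\ref{reducts} contains reductions and an outline.
Sections \ref{hankel}--\ref{denoms} supply the tools, and the main
theorem is proved in Section~\ref{proofmain}. The last three sections
treat orders of contact, non-closed hulls and the family in $\R^6$.


\section{Main results}\label{results}

\begin{lab}
Let $\calN\subset\R[[t]]$ be the ring of algebraic power series, that
is, of Nash germs at the origin. An \emph{arc} is a non-constant tuple
$\gamma=\sum_j\gamma_jt^j$ in $\calN[\frac1t]^n$. It \emph{lies in} a
set $M\subset\R^n$ if $\gamma(t)\in M$ for all small $t>0$. We write
$\aff(\gamma)$ for the smallest affine space in which $\gamma$ lies.

Fix $d\ge1$. For a real sequence $y$ let
$H_a(y)=(y_{a+i+j})_{0\le i,j<d}$, and put
$$Y_d\>=\>\bigl\{(y_j)_{j\in\Z}\colon
H_a(y)\succeq H_{a+1}(y)\succeq0\text{ for all }a\in\Z\bigr\}.$$
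These sequences are non-negative and non-increasing. Hence
$\Lambda_y(f)=\sum_jy_jf_j$ converges for every series
$f=\sum_{j\ge-e}f_jt^j$ with radius of convergence $>1$.
\end{lab}

\begin{dfn}
Let $\gamma$ be an arc in a convex set $K\subset\R^n$. The
\emph{Hankel degree} $\hd(K,\gamma)$ is the least $d\ge1$ for which
there are an integer $N\ge1$ and a real $\eps>0$, smaller than the
radius of convergence of $\gamma$, such that
\begin{equation}\label{hankelcond}
\Lambda_y\bigl(\gamma(\eps t^N)\bigr)\>=\>
\sum_j\eps^jy_{Nj}\gamma_j\>\in\>K
\quad\text{for all $y\in Y_d$ with $y_0=1$.}
\end{equation}
It is $\infty$ if no such $d$ exists. Note that $Y_{d+1}\subset Y_d$.
\end{dfn}

\begin{thm}\label{mainthm}
Let $S\subset\R^n$ be a semialgebraic set of dimension one whose
closed convex hull is not a polyhedron. If $K$ is the convex hull or
the closed convex hull of $S$, then
$$\sxdeg(K)\>=\>\max\bigl\{\hd(K,\gamma)\colon
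\gamma\text{ is an arc in }S\bigr\}.$$
\end{thm}

This will follow from a local statement about arbitrary convex sets.

\begin{thm}\label{localthm}
Let $\gamma$ be an arc in a convex set $K\subset\R^n$, and let
$d\ge1$. Then $\hd(K,\gamma)\le d$ if and only if $\gamma$ lies in
some convex set $L\subset K$ with $\sxdeg(L)\le d$.
\end{thm}

\begin{lab}
Let $K$ be the closed convex hull of $S$ and let $\gamma$ be an arc in
$S$. Denote by $P_\gamma$ the cone of affine-linear functions on
$\aff(\gamma)$ that are non-negative on $K\cap\aff(\gamma)$. As $f$
ranges over all nonzero affine-linear functions on $\aff(\gamma)$, the
order of $f\circ\gamma$ at $t=0$ takes values $m_0<\cdots<m_r$, where
$r=\dim\aff(\gamma)\le n$. We say that $f$ has \emph{index} $i$ if
this order is $m_i$. Define two contact numbers:
\begin{itemize}
\item
$\kappa_+(\gamma)$ is the largest index of a nonzero $f\in P_\gamma$;
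\item
$\kappa_-(\gamma)$ is the largest $k$ such that, for every small
$\delta>0$, there is a nonzero $f\in P_\gamma$ for which
$f\circ\gamma$ has at least $k$ zeros in $(0,\delta)$, counted with
multiplicity.
\end{itemize}
Both depend only on the half-branch traced by $\gamma$. Let
$\kappa_\pm(S)$ be their maxima over all arcs in $S$. Since
$\kappa_+(S)\le n$, the next theorem contains \eqref{schbound}.
\end{lab}

\begin{thm}\label{contactthm}
Let $S\subset\R^n$ be semialgebraic of dimension one, and assume that
its closed convex hull $K$ is not an affine space. Then
$$1+\tfrac12\kappa_-(S)\>\le\>\sxdeg(K)\>\le\>
1+\lfloor\tfrac12\kappa_+(S)\rfloor.$$
\end{thm}

\begin{thm}\label{genericthm}
Let $X\subset\R^m$ be a compact Nash manifold of dimension one, let
$n\ge2$ and $e\ge2n+1$. For all polynomial maps
$\phi\colon\R^m\to\R^n$ of degree $\le e$ outside a nowhere dense
semialgebraic set,
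$$\sxdeg\bigl(\conv\phi(X)\bigr)\>=\>
1+\lfloor\tfrac12\min\{\mu,n\}\rfloor.$$
Here $\mu$ is the highest order to which a nonzero element of
$\spn(1,\phi_1,\dots,\phi_n)$, non-negative on $X$, vanishes at a
point of $X$.
\end{thm}

\begin{thm}\label{openthm}
Every one-dimensional semialgebraic set $S\subset\R^n$ satisfies
$\sxdeg(\conv S)\le1+\lceil\frac n2\rceil$. For every $n$, equality
holds for $S=\{(t,\dots,t^n)\colon t>0\}$.
\end{thm}

\begin{thm}\label{nonsathm}
There is a semialgebraic family $(S_{\alpha,\beta})_{\alpha,\beta>0}$
of bounded one-dimensional sets in $\R^6$, with closed convex hulls
$K_{\alpha,\beta}$, such that
$\{(\alpha,\beta)\colon\sxdeg(K_{\alpha,\beta})\le3\}$ is not
semialgebraic. Each inequality of Theorem \ref{contactthm} is strict
for some member of the family.
\end{thm}


\section{First reduction steps}\label{reducts}

\begin{lab}\label{rules}
We use the following rules from \cite[1.4--1.9]{sch:sxdeg}. For
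$d\ge1$, the class of convex sets with $\sxdeg\le d$ is stable under
affine images and preimages, finite intersections, Minkowski sums and
closures. For $d\ge2$ it is stable under convex hulls of finite
unions. A closed convex cone and its dual have the same degree. A
closed convex set has $\sxdeg\le d$ if and only if its cone of
non-negative affine-linear functions does. For general facts on
semialgebraic sets and Nash functions see \cite{bcr}.
\end{lab}

\begin{lab}\label{cover}
Let $S$ be semialgebraic of dimension one. Near any point $\xi$ of
$\R^n\cup\{\infty\}$, the set $S\smallsetminus\{\xi\}$ is a finite
union of half-branches, and each is traced by an arc (Puiseux). Suppose
that for every arc $\gamma$ in $S$ we are given a set $L_\gamma$ in
which $\gamma$ lies. By compactness, finitely many of the $L_\gamma$
cover $S$ up to a finite set.
\end{lab}

\noindent
\emph{Proof} of \ref{localthm} $\Rightarrow$ \ref{mainthm}:
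Let $d$ be the supremum of the $\hd(K,\gamma)$. Taking $L=K$ in
Theorem \ref{localthm} gives $d\le\sxdeg(K)$. For the converse assume
$d<\infty$, and choose for each $\gamma$ a set $L_\gamma\subset K$ as
in that theorem. By \ref{cover}, the convex hull $K'$ of finitely many
$L_\gamma$ and finitely many points satisfies
$\conv S\subset K'\subset K$. If $d=1$, then $\ol{K'}$ is the closed
convex hull of finitely many polyhedra, hence a polyhedron, which was
excluded. So $d\ge2$ and $\sxdeg(K')\le d$. Since $K$ is $K'$ or
$\ol{K'}$, we get $\sxdeg(K)\le d$. (That $d$ is always finite will be
seen in Sections \ref{contact} and \ref{nonclosed}.)
\qed

\begin{lab}
Here is the plan for Theorem \ref{localthm}. Over a real closed
extension of $\R$ we introduce a cone $\Sigma_{d-1}$ of germs,
generated by squares of polynomials of degree $<d$ multiplied by
monomials and positive units. It contains the squares from any
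$d$-dimensional space of Nash germs (Corollary \ref{squares}). As a
consequence the functionals $\Lambda_y$ preserve all LMIs of size $d$
along a short arc, which gives one implication. For the other we show
that germs which are non-negative under all $\Lambda_y$ lie in
$\Sigma_{d-1}$. Once the denominators of the units are removed, this
yields finitely many Hankel LMIs of size~$d$.
\end{lab}


\section{Complements on Hankel sequences}\label{hankel}

\begin{lab}
Let $Y_d^+$ be the cone of one-sided sequences $(y_j)_{j\ge0}$ with
$H_a(y)\succeq H_{a+1}(y)\succeq0$ for all $a\ge0$. Both $Y_d$ and
$Y_d^+$ contain the constant sequence~$1$, and $Y_d$ is invariant
under shifts. Let $\Sq_d$ be the cone of sums of squares of real
polynomials of degree $<d$. The conditions on $y$ say that
$\Lambda_y(t^a\sigma)$ is non-negative and non-increasing in $a$, for
every $\sigma\in\Sq_d$.

Call a power series $v=\sum_{j\ge0}v_jt^j$ \emph{dominant} if its
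radius of convergence is $>1$ and $v_0\ge\sum_{j\ge1}|v_j|$. Then
\begin{equation}\label{dominant}
\Lambda_y(vt^a\sigma)\>\ge\>0\qquad(v\text{ dominant},\
\sigma\in\Sq_d)
\end{equation}
for $y\in Y_d$, $a\in\Z$, and likewise for $y\in Y_d^+$, $a\ge0$.
\end{lab}

\begin{lem}\label{duality}
Let $p\in\R[t]$ have degree $\le m$, and assume $\Lambda_y(p)\ge0$ for
all $y\in Y_d^+$. Then
$p=\sum_{a=0}^mt^a\bigl(t\sigma_a+(1-t)\tau_a\bigr)$ with
$\sigma_a,\tau_a\in\Sq_d$.
\end{lem}

\begin{proof}
Such sums form a convex cone in $\R[t]_{\le m+2d-1}$. It is closed
because all summands are non-negative on $[0,1]$. If $p$ is not in the
cone, separation gives $y=(y_0,\dots,y_{m+2d-1})$ with
$\Lambda_y(p)<0$ and $H_a(y)\succeq H_{a+1}(y)\succeq0$ for
$0\le a\le m$. The condition for $a=m$ is the classical criterion
\cite[Sect.~10.1]{schm} for the existence of a measure $\mu$ on
$[0,1]$ with $y_{m+j}=\int t^jd\mu$ for $0\le j\le2d-1$. Using this
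formula for all $j\ge0$ extends $y$ to an element of $Y_d^+$, a
contradiction.
\end{proof}

\begin{lem}\label{extension}
For every $y\in Y_d^+$ there is $y'\in Y_d$ with $y'_j=y_j$ for all
$j\ge1$. If $y$ is the moment sequence of a measure on $[0,1]$ with at
least $d-1$ atoms in $(0,1)$, we can also achieve $y'_0=y_0$.
\end{lem}

\begin{proof}
Put $z_j=y_j-y_{j+1}$ and $Z_a=H_a(z)$, so $Z_a\succeq0$ for $a\ge0$.
It suffices to extend $(z_j)_{j\ge1}$ to the left in such a way that
all $Z_a$ are positive semidefinite. Let
$Z'_a=(z_{a+i+j})_{0\le i,j<d-1}$. The four corner blocks of size
$d-1$ in $Z_a$ are $Z'_a$, $Z'_{a+1}$ (twice) and $Z'_{a+2}$. An
isotropic vector of $Z_a$ lies in its kernel, and so
$$\ker Z'_a\>\subset\>\ker Z'_{a+1}\>\supset\>\ker Z'_{a+2}
\qquad(a\ge0).$$
Thus $W=\ker Z'_a$ is independent of $a\ge1$, and contains
$\ker Z'_0$.

If $W=0$, then $Z'_0$ and $Z'_1$ are positive definite. A large value
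of $z_{-1}$ makes $Z_{-1}$, and hence $Z'_{-1}$, positive definite,
and we can iterate. This extension retains $z_0$. Since $W=0$ for the
moment sequences in the lemma, the second assertion follows.

If $W\ne0$, identify vectors with polynomials and choose $0\ne q\in W$
of least degree. Then $q(0)\ne0$, since $tq_1\in\ker Z'_1$ implies
$q_1\in\ker Z'_3$. We have $\Lambda_z(t^aq)=0$ for $a\ge1$. Redefine
$z_0$, and define $z_{-1},z_{-2},\dots$, so that this recurrence holds
for all $a\in\Z$. Given $p\in\R[t]$ and $a\in\Z$, choose $k\ge0$ with
$a+2k\ge1$, and a polynomial $r$ of degree $<d$ with $p\equiv t^kr$
modulo $q$. Then $\Lambda_z(t^ap^2)=\Lambda_z(t^{a+2k}r^2)\ge0$.
\end{proof}


\section{Sign changes}\label{signs}

\begin{lab}\label{setup}
In this section and the next, $R\supset\R$ is a real closed field and
$B$ is the convex hull of $\R$ in $R$. This is a henselian valuation
ring, with maximal ideal $\m$ and residue map $B\to\R$,
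$b\mapsto\ol b$. Tensor products are taken over~$\R$.

A subalgebra $A\subset\calN$ is called \emph{admissible} if it is
finitely generated, contains $t$ and satisfies $A=\R+tA$. Any finite
subset of $\calN$ lies in an admissible algebra. Indeed, together with
$t$ it generates a function field, and $\ord_t$ defines a real point
of the non-singular model. Take the coordinate ring of an affine
neighborhood of this point on which the given elements are regular and
$t$ has no other zero.

If $f=\sum a_i\otimes r_i\in\calN\otimes R$ with linearly independent
$a_i$, then the $r_i$ are real linear combinations of finitely many
Taylor coefficients of $f$. So $\calN\otimes R$ is a subring of
$R[[t]]$, and $(A\otimes R)\cap B[[t]]=A\otimes B$. For $f\in B[[t]]$
let $\ol f\in\R[[t]]$ be the coefficientwise residue. Consider the
local ring
$$\calO_A\>=\>\{f/g\colon f,g\in A\otimes B,\ \ol g(0)\ne0\}
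\>\subset\>B[[t]].$$
Let $\calO$ be the union of the $\calO_A$, and let
$E=R\cdot\calO\subset R[[t]]$. Every nonzero element of $E$ is a
scalar multiple of some $f\in\calO$ with $\ol f\ne0$. A
\emph{positive unit} is an element $u\in\calO$ with $\ol u(0)>0$.

For small real $\delta>0$, an element $f\in E$ defines a continuous
semialgebraic function on the interval $[-\delta,\delta]_R$. If
$f\in\calO$, its values lie in $B$, and $\ol{f(x)}=\ol f(\ol x)$. We
call $f$ \emph{non-negative} if $f\ge0$ on $[0,\delta]_R$ for some
real $\delta>0$.
\end{lab}

\begin{lem}\label{weier}
Let $f\in\calO_A$, and let $\ol f$ have finite order $m$. Then $f=up$,
where $u$ is a unit of $\calO_A$ and $p\in B[t]$ is monic with
$\ol p=t^m$. In particular, if $m=1$, $\ol f'(0)>0$ and $f(c)=0$ with
$c\in\m$, then $f/(t-c)$ is a positive unit of $\calO_A$.
\end{lem}

\begin{proof}
We may assume $f\in A\otimes B$ and $m\ge1$. The $B$-algebra
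$(A\otimes B)/(f)$ is finitely generated, and its special fibre
$A/(\ol f)$ is finite. Since $B$ is henselian, its localization
$\calO_A/(f)$ at a point of the special fibre is a finite $B$-module
\cite[18.5.11]{ega}. Modulo $\m$ this module is $\R[t]/(t^m)$, so by
Nakayama it is generated by $1,\dots,t^{m-1}$. Hence $p=vf$ for some
monic $p\in B[t]$ of degree $m$ and some $v\in\calO_A$. From
$\ol p=\ol v\ol f$ we get $\ol p=t^m$ and $\ol v(0)\ne0$.
\end{proof}

\begin{dfn}
A \emph{presentation} of $f\in E$ is a finite sum
$f=\sum_{j\ge0}b_jt^ju_j$ with $b_j\in R$ and positive units $u_j$.
Presentations exist by Lemma \ref{weier}. Let $\var(f)$ be the least
number of sign changes in $(b_j)$, over all presentations of~$f$.
\end{dfn}

\begin{lem}\label{descartes}
Let $0\ne f\in E$ vanish at $c\in\m$, where $c>0$. Then $f=(t-c)g$
with $g\in E$ and $\var(g)\le\var(f)-1$.
\end{lem}

\begin{proof}
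Take a presentation with $\var(f)$ sign changes. Moving positive
constants into the $b_j$, we may assume $u_j(c)=1$ for all $j$. Then
$\sum b_jt^j=(t-c)\sum e_jt^j$ for some polynomial $\sum e_jt^j$.
Multiplication by $t-c$ increases the number of sign changes of a
polynomial, by the lemma underlying Descartes' rule. So $(e_j)$ has
fewer sign changes than $(b_j)$. From $b_j=e_{j-1}-ce_j$ we get
$$f\>=\>\sum_je_jt^j\,(tu_{j+1}-cu_j).$$
By Lemma \ref{weier}, each $tu_{j+1}-cu_j$ is $t-c$ times a positive
unit.
\end{proof}

\begin{dfn}
Let $\Sigma_k=\Sigma_k(R)$ be the set of finite sums of elements
$$b\,t^au\prod_{j=1}^r(t-c_j)^2,$$
where $0\le b\in R$, $a\ge0$, $u$ is a positive unit, $0\le r\le k$
and $c_j\in\m$. Clearly $\Sigma_k\Sigma_l\subset\Sigma_{k+l}$.
\end{dfn}

\begin{prop}\label{sparse}
If $f\in E$ is non-negative and $\var(f)\le2k+1$, then
$f\in\Sigma_k$.
\end{prop}

\begin{proof}
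Let $f\ne0$ and fix a presentation with at most $2k+1$ sign changes.
We use induction on $k$ and, for fixed $k$, on the number of nonzero
terms. After dividing by the factor $t^ju_j$ of the lowest term we have
$f=b_0+g$, where $g=\sum_{j\ge1}b_jt^ju_j$ and $b_0=f(0)>0$. We may
assume $g\ne0$. Write $g=\beta g_1$ with $\beta\in R$ and
$g_1\in\calO$, and choose a real $\delta>0$, in such a way that
$\ol{g_1}>0$ on $(0,\delta]$ and $f\ge0$ on $[0,\delta]_R$.

If $\beta<0$, then $f(\delta)\ge0$ implies $\beta/b_0\in B$. Since
$g_1(0)=0$, it follows that $f/b_0$ is a positive unit, and
$f\in\Sigma_0$.

Let $\beta>0$, and let $-\lambda=g(c)$ be the minimum of $g$ on
$[0,\delta]_R$. Then $0\le\lambda\le b_0$. If $\lambda=0$, then $g$ is
non-negative and has fewer terms than $f$, so induction applies. If
$\lambda>0$, then $c>0$, and $c\in\m$ because $g$ is positive at all
points of $[0,\delta]_R$ outside $\m$. The element $\lambda+g$ is
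non-negative, vanishes at the interior point $c$, and has a
presentation with the same signs as $f$. Two applications of Lemma
\ref{descartes} give $\lambda+g=(t-c)^2f_1$, with $f_1$ non-negative
and $\var(f_1)\le2k-1$. So $k\ge1$ and $f_1\in\Sigma_{k-1}$, and
$f=(b_0-\lambda)+(t-c)^2f_1$ lies in $\Sigma_k$.
\end{proof}

\begin{cor}\label{squares}
If $U\subset\calN$ is a linear subspace with $\dim(U)\le k+1$, then
$g^2\in\Sigma_k$ for every $g\in U\otimes R$.
\end{cor}

\begin{proof}
Let $g\ne0$. A basis of $U$ with distinct vanishing orders shows
$\var(g)\le k$. By Lemma \ref{descartes},
$g=g_1\prod_{j=1}^r(t-c_j)$ with $c_j\in\m$, where $\var(g_1)\le k-r$
and $g_1$ has no positive zero in $\m$. A scalar multiple of $g_1$ has
nonzero residue, so $g_1$ has no zero in $(0,\delta]_R$ for small real
$\delta$. Hence one of $\pm g_1$ is non-negative, and lies in
$\Sigma_{\lfloor(k-r)/2\rfloor}$ by Proposition \ref{sparse}. Therefore
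$g_1^2\in\Sigma_{k-r}$ and $g^2\in\Sigma_k$.
\end{proof}


\section{Removing denominators}\label{denoms}

The units in $\Sigma_k$ are fractions, whereas a semidefinite
representation requires identities in $\calN\otimes R$. Call
$(a,w)\in\calN^2$ a \emph{good pair} if $a(t)>0$ for small $t>0$ and
$w\in t+t^2\calN$.

\begin{prop}\label{nodenom}
Every $f\in\Sigma_k\cap(\calN\otimes R)$ is a finite sum of elements
$a\cdot q(w)^2$, where $(a,w)$ is a good pair and $q$ is a polynomial
over $R$ of degree $\le k$.
\end{prop}

\begin{proof}
Let $0\ne f=\sum_ib_it^{a_i}u_i\prod_j(t-c_{ij})^2$. After scaling we
have $b_i\in B$ for all $i$, and $b_1=1$. Choose an admissible $A$ with
$f\in A\otimes R$ and $u_i\in\calO_A$. Then $f$ lies in $D=A\otimes B$,
by \ref{setup}. Let $\M=\{g\in D\colon\ol g(0)=0\}$, so that
$\calO_A=D_\M$. Write $A=\R[t,z_1,\dots,z_s]$ with $z_l\in t^2A$. For
$\lambda=0,1,\dots,ks$ put
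$$w_\lambda=t+\lambda z_1+\cdots+\lambda^sz_s,\qquad
g_{i\lambda}=b_it^{a_i}\prod_j
\bigl(w_\lambda-w_\lambda(c_{ij})\bigr)^2,$$
and let $J$ be the ideal of $D$ generated by all $g_{i\lambda}$.

We claim that any maximal ideal $\n\supset J$ equals $\M$. If
$t\in\n$, this holds because $D/tD=B$ is local. Otherwise, for each
$\lambda$, some factor $w_\lambda-w_\lambda(c_{1j})$ of $g_{1\lambda}$
lies in $\n$. By the pigeonhole principle, the same $c=c_{1j}$ occurs
for $s+1$ values of $\lambda$. Inverting a Vandermonde matrix, we find
that $\n$ contains $t-c$ and all $z_l-z_l(c)$. These elements generate
the kernel of the evaluation map $D\to B$ at $c$. So $\n$ is the
preimage of $\m$, which is $\M$.

The claim shows that $D/\M J$ is a local ring, and hence that
$D\cap\M J\calO_A=\M J$. By Lemma \ref{weier},
$w_\lambda-w_\lambda(c_{ij})$ is $t-c_{ij}$ times a positive unit of
$\calO_A$. Averaging over $\lambda$ we get
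$f=\sum_{i,\lambda}u_{i\lambda}g_{i\lambda}$, where every
$u_{i\lambda}$ is a positive unit of $\calO_A$. With
$r_{i\lambda}=\ol{u_{i\lambda}}(0)>0$, the difference
$f-\sum r_{i\lambda}g_{i\lambda}$ lies in $D\cap\M J\calO_A=\M J$. Thus
$$f\>=\>\sum_{i,\lambda}\theta_{i\lambda}g_{i\lambda}
\quad\text{with }\theta_{i\lambda}\in D,\
\ol{\theta_{i\lambda}}(0)>0.$$
It remains to write any $\theta\in D$ with $\ol\theta(0)>0$ as a sum
of tensors $a\otimes b$ with $a(0)>0$ and $b\ge0$ (compare
\cite[Prop.~3.5]{sch:sxdeg}). We have
$\theta=\ol\theta\otimes1+\sum_lv_l\otimes\beta_l$ with $v_l\in A$ and
$0\le\beta_l\in\m$. For real numbers $C>\max_l|v_l(0)|$ and
$0<\eta<\ol\theta(0)$, the required decomposition is
\[\theta\>=\>(\ol\theta-\eta)\otimes1+\sum_l(v_l+C)\otimes\beta_l+
1\otimes\Bigl(\eta-C\sum_l\beta_l\Bigr).\qedhere\]
\end{proof}


\section{Proof of the main theorem}\label{proofmain}

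\begin{lab}\label{ultra}
To obtain uniform statements over $\R$, we take for $R$ an ultrapower
of $\R$. ``Almost all'' refers to the ultrafilter. A family $(f_\nu)$
in a finite-dimensional space $V\subset\calN$ defines an element of
$V\otimes R$. Conversely, every $f\in\calN\otimes R$ is represented by
such a family, and an identity in $\calN\otimes R$ holds for almost
all $\nu$.

A positive unit $u=g/h$, with $g,h\in\calN\otimes B$ and
$\ol h(0)\ne0$, is represented by $u_\nu=g_\nu/h_\nu$. Along the
ultrafilter, $u_\nu$ converges to $\ol u$ uniformly on a complex disc
around $0$. By Cauchy's estimates there is a real $\rho_0>0$ such that,
for almost all $\nu$, the series $u_\nu(\rho t)$ is dominant for every
$0<\rho\le\rho_0$.
\end{lab}

\begin{prop}\label{transfer}
Let $V\subset\calN$ be a finite-dimensional subspace, and let
$P\subset V$ be a semialgebraic set whose extension $P_R$ lies in
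$\Sigma_{d-1}(R)$ for every real closed $R\supset\R$. Then for all
sufficiently small $\rho>0$,
$$\Lambda_y\bigl(t^af(\rho t)\bigr)\>\ge\>0\qquad
(f\in P,\ y\in Y_d,\ a\in\Z).$$
\end{prop}

\begin{proof}
Otherwise there are $\rho_\nu\to0$ and $f_\nu\in P$ such that the
inequality fails for $\rho_\nu$, $f_\nu$ and some $y$, $a$. For a free
ultrafilter on the positive integers, $(f_\nu)$ defines an element of
$P_R\subset\Sigma_{d-1}$. By \ref{ultra}, for almost all $\nu$ the
series $f_\nu(\rho_\nu t)$ is a sum of terms $vt^j\sigma$, with $v$
dominant and $\sigma\in\Sq_d$. This contradicts \eqref{dominant}.
\end{proof}

\begin{prop}\label{uniform}
Let $V\subset\calN$ be a finite-dimensional space of series with radius
of convergence $>1$, and let
$Q=\{f\in V\colon\Lambda_y(f)\ge0$ for all $y\in Y_d^+\}$. There are
finitely many good pairs $(a_i,w_i)$ such that every $f\in Q$ has the
form
\begin{equation}\label{unifrep}
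f\>=\>\sum_ia_i\,\sigma_i(w_i)\quad\text{with }\sigma_i\in\Sq_d.
\end{equation}
\end{prop}

\begin{proof}
Assume not. For every finite set $\nu$ of good pairs, choose
$f_\nu\in Q$ that has no such representation using the pairs in $\nu$.
Take an ultrafilter on the set of all $\nu$ for which any given good
pair lies in almost all $\nu$, and let $f\in V\otimes R$ be defined by
$(f_\nu)$. It suffices to prove $f\in\Sigma_{d-1}$. Indeed, Proposition
\ref{nodenom} then represents almost all $f_\nu$ by means of one finite
set of good pairs, which is a contradiction.

By Lemma \ref{weier} there is a positive unit $u$ such that $p=uf$ is a
polynomial over $R$, say of degree $\le m$. Fix a real $0<\rho<1$ such
that $u_\nu(\rho t)$ and $(1-\rho t)u_\nu(\rho t)$ are dominant for
almost all $\nu$. For such $\nu$ and for $y\in Y_d^+$ put
$$y'_j\>=\>\Lambda_y\bigl((\rho t)^ju_\nu(\rho t)\bigr)\qquad(j\ge0).$$
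By absolute convergence,
$\Lambda_{y'}(g)=\Lambda_y\bigl((gu_\nu)(\rho t)\bigr)$ for every power
series $g$ with radius of convergence $>1$. Taking $g=t^a\sigma$ and
$g=(1-t)t^a\sigma$, we see from \eqref{dominant} that $y'\in Y_d^+$.
Taking $g=f_\nu$ we get
$\Lambda_y(p_\nu(\rho t))=\Lambda_{y'}(f_\nu)\ge0$. So Lemma
\ref{duality} applies to $p_\nu(\rho t)$ for almost all $\nu$. After
rescaling $t$, this gives
$$f\>=\>u^{-1}p\>=\>u^{-1}\sum_{a=0}^mt^a
\bigl(t\sigma_a+(\rho-t)\tau_a\bigr),$$
where $\sigma_a,\tau_a\in R[t]$ are sums of squares of degree
$\le2d-2$. They lie in $\Sigma_{d-1}$ by Proposition \ref{sparse}.
Since $\rho-t$ is a positive unit, $f\in\Sigma_{d-1}$.
\end{proof}

\begin{lab}
\emph{Proof of Theorem \ref{localthm}, ``if''.}
Let $L$ be given as in \eqref{lift}, by matrices $A_i$ of size
$\le d$. By semialgebraic choice there are semialgebraic functions
$v(t)$ and column vectors $G_{il}(t)$ with
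$$A_i\bigl(\gamma(t),v(t)\bigr)\>=\>\sum_lG_{il}(t)G_{il}(t)^\top$$
for small $t>0$. After a substitution $t\mapsto t^N$, all entries of
$v$ and of the $G_{il}$ lie in $t^{-e}\calN$ for some $e$. The entries
of $t^eG_{il}(t^N)$ span a space $U_{il}\subset\calN$ of dimension
$\le d$. By Corollary \ref{squares}, Proposition \ref{transfer} applies
to $\{g^2\colon g\in U_{il}\}$. Hence there is $\rho>0$ such that, with
$\eps=\rho^N$, all the matrices
$\Lambda_y\bigl((G_{il}G_{il}^\top)(\eps t^N)\bigr)$ with $y\in Y_d$
are positive semidefinite. If $y_0=1$, then $\Lambda_y$ commutes with
affine maps, and so
$$A_i\Bigl(\Lambda_y\bigl(\gamma(\eps t^N)\bigr),\,
\Lambda_y\bigl(v(\eps t^N)\bigr)\Bigr)\>\succeq\>0$$
for all $i$. Thus $\Lambda_y(\gamma(\eps t^N))\in L\subset K$.
\end{lab}

\begin{lab}\label{onlyif}
\emph{Proof of Theorem \ref{localthm}, ``only if''.}
Replacing $\gamma$ by $\gamma(\eps t^N)$, we assume \eqref{hankelcond}
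with $\eps=N=1$. Choose $e\ge1$ with $t^e\gamma\in t\calN^n$. Let
$\Gamma=(1,t^e,t^e\gamma)\in\calN^{n+2}$, let $V$ be the span of its
components, and put
$$C\>=\>\{\Lambda_y(\Gamma)\colon y\in Y_d^+\}\>\subset\>\R^{n+2}.$$
This convex cone is closed. Indeed, the first coordinate of
$\Lambda_y(\Gamma)$ is $y_0$, the set $\{y\in Y_d^+\colon y_0\le1\}$ is
compact in the product topology, and $\Lambda_y(\Gamma)$ is continuous
on it. The last $n+1$ coordinates of $\Lambda_y(\Gamma)$ do not involve
$y_0$. So Lemma \ref{extension} and a shift by $e$ show:
\begin{equation}\label{slice}
(s,1,x)\in C\ \Longrightarrow\ x=\Lambda_{y'}(\gamma)
\text{ for some $y'\in Y_d$ with }y'_0=1.
\end{equation}
Such a point $x$ lies in $K\cap\aff(\gamma)$.

Take $Q\subset V$ and the pairs $(a_i,w_i)$ from Proposition
\ref{uniform}. Let $W$ be spanned by $V$ and the $a_iw_i^j$ with
$0\le j\le2d-2$, and define
$$L\>=\>\Bigl\{\lambda(t^e\gamma)\colon\lambda\in W^*,\
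\lambda(t^e)=1,\
\bigl(\lambda(a_iw_i^{j+k})\bigr)_{0\le j,k<d}\succeq0
\text{ for all }i\Bigr\}.$$
Then $\sxdeg(L)\le d$. For small $\tau>0$ the functional
$g\mapsto\tau^{-e}g(\tau)$ satisfies these conditions, so $\gamma$ lies
in $L$. Any $\lambda$ that satisfies them is non-negative on $Q$, by
\eqref{unifrep}. A linear form $\ell$ lies in the dual cone $C^*$ if
and only if $\ell\circ\Gamma\in Q$. Therefore
$\lambda(\Gamma)\in C^{**}=C$, and \eqref{slice} gives $L\subset K$.
This proves Theorem \ref{localthm}, and with it Theorem \ref{mainthm}.
\qed
\end{lab}


\section{Orders of contact}\label{contact}

\begin{proof}[Proof of Theorem \ref{contactthm}]
We have $\sxdeg(K)=\sup_\gamma\hd(K,\gamma)$. (For a polyhedron, both
sides equal $1$ by Theorem \ref{localthm}.) So it suffices to prove the
inequalities for one arc at a time.

For the upper bound choose $e\ge0$ with $t^e\gamma\in\calN^n$. The map
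$f\mapsto t^e(f\circ\gamma)$ identifies the affine-linear functions on
$\aff(\gamma)$ with a space $V\subset\calN$, and $P_\gamma$ with a
closed semialgebraic cone $P\subset V$. All elements of $P$ are
non-negative on a fixed interval $[0,\delta]$. Take a basis
$p_0,\dots,p_r$ of $V$ with $p_l=t^{e+m_l}+$ higher terms. Let
$0\ne g=\sum b_lp_l\in P_R$, scaled so that $\max|b_l|=1$. Since $P$ is
closed, $\ol g\in P$. So the least $i$ with $b_i\notin\m$ satisfies
$i\le\kappa_+(\gamma)$. Now $\sum_{l\ge i}b_lp_l$ is $b_it^{e+m_i}$
times a positive unit, whence $\var(g)\le i$. By Proposition
\ref{sparse}, $P_R\subset\Sigma_{d-1}$ for
$d=1+\lfloor\kappa_+(\gamma)/2\rfloor$. Proposition \ref{transfer} now
gives $\rho>0$ such that, for $y\in Y_d$ with $y_0=1$, the point
$x=\Lambda_y(\gamma(\rho t))$ of $\aff(\gamma)$ satisfies $f(x)\ge0$
for all $f\in P_\gamma$. As $K$ is closed, $x\in K$. Thus
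$\hd(K,\gamma)\le d$.

For the lower bound let $d=\hd(K,\gamma)$, and use the notation of
\ref{onlyif}. Let $0\ne f\in P_\gamma$ and $g=t^e(f\circ\gamma)$. By
\eqref{slice}, $\Lambda_y(g)\ge0$ for all $y\in Y_d^+$ with $y_e>0$.
Adding small constant sequences removes the restriction on $y_e$. So
$g\in Q$, and $g$ has a representation \eqref{unifrep}. There is an
interval $(0,\delta)$, independent of $f$, on which all series involved
converge and all $a_i$ and $w_i'$ are positive. There $g$ is bounded
below by a nonzero summand $a_i\sigma_i(w_i)\ge0$, which has at most
$2d-2$ zeros with multiplicity. So the same is true for $g$, and
$\kappa_-(\gamma)\le2d-2$.
\end{proof}

\begin{example}
For integers $0<a_1<\cdots<a_r$ let $K\subset\R^{2r}$ be the convex
hull of the curve $S$ with coordinates $\cos a_i\theta$,
$\sin a_i\theta$. This is a Carath\'eodory orbitope \cite{sss}. Let
$\mu$ be the highest order of a zero of a non-negative trigonometric
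polynomial $\ne0$ with frequencies among $0,a_1,\dots,a_r$. The index
never exceeds the order, so $\kappa_+(S)\le\mu$, while rotation gives
$\kappa_-(S)\ge\mu$. Hence $\sxdeg(K)=1+\frac\mu2$.

For two frequencies $a<b$, the only candidate with a zero of order
$\ge4$ at $\theta=0$ is $b^2\sin^2(a\theta/2)-a^2\sin^2(b\theta/2)$, up
to scaling. It is positive for small $\theta\ne0$, and it is
non-negative exactly when $a$ divides $b$ (consider $\theta=2\pi/a$).
So $\sxdeg(K)=3$ if $a\mid b$, and $K$ is second-order cone
representable otherwise.
\end{example}

\begin{proof}[Proof of Theorem \ref{genericthm}]
Derivatives on $X$ are taken with respect to arc length. Polynomials of
degree $\le2n+1$ can match any $2n+2$ Hermite interpolation data on
$X$: use polynomials in a linear form that separates the given points
and is a local coordinate at each of them. Write
$f_c=c_0+\sum c_i\phi_i$. We claim that almost all $\phi$ have the
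following properties.
\begin{itemize}
\item[(G1)]
$\phi'(\xi),\dots,\phi^{(n-1)}(\xi)$ are linearly independent for every
$\xi\in X$.
\item[(G2)]
For all $b_1,\dots,b_r\ge1$ with $\sum b_i\le2n+2$, zero is a regular
value of
$$\Phi_b\colon(c,\xi_1,\dots,\xi_r)\mapsto
\bigl(f_c^{(l)}(\xi_i)\bigr)_{1\le i\le r,\ 0\le l<b_i},$$
considered for $(c_1,\dots,c_n)\ne0$ and distinct $\xi_i\in X$.
\end{itemize}
By interpolation, failure of (G1) at a given point is a condition of
codimension two on $\phi$, while $\dim(X)=1$. Again by interpolation,
$\Phi_b(c,\xi)$ is a submersion as a function of $\phi$, so (G2)
follows from Sard's theorem. Both conditions are semialgebraic, hence
they hold outside a nowhere dense semialgebraic set. Fix such $\phi$
and let $S=\phi(X)$.

At a zero of $\Phi_b$, the vector $(c,0)$ lies in the kernel of the
differential, so (G2) forces $\sum(b_i-1)\le n$. Let $c\ne0$ and
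$f=f_c\ge0$ on $X$. All zeros of $f$ have order $\ge2$. If
$\sum(\ord_\xi f-1)$, taken over the zeros, exceeded $n$, we could pick
$2\le b_i\le\ord_{\xi_i}f$ with $\sum(b_i-1)=n+1$, and then
$\sum b_i\le2n+2$, a contradiction. So $f$ has at most $2n$ zeros with
multiplicity. It follows that $\mu$ is finite, and the same argument
shows that no half-branch of $S$ lies in a hyperplane. Each half-branch
of $S$ comes from one of $X$, and the index never exceeds the order.
Hence $\kappa_+(S)\le\min\{\mu,n\}$. By Theorem \ref{contactthm} it
remains to prove $\kappa_-(S)\ge2k$, where
$k=\lfloor\frac12\min\{\mu,n\}\rfloor$.

Let $f=f_c\ge0$ have the zeros $\xi_1,\dots,\xi_r$, of even orders
$b_i$, with $b_1=\mu$. By (G2), $\Phi_b$ is open at $(c,\xi)$. So for
small $\eps>0$ there is $(c',\eta)$ close to $(c,\xi)$ such that the
Taylor polynomial of $g=f_{c'}$ of degree $b_i-1$ at $\eta_i$, in the
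local coordinate $x$, is as follows. It is the constant $\eps$ for
$i\ge2$. For $i=1$ it is $\eps x^{2k}$ if $2k<\mu$, and $0$ if
$2k=\mu$. We have $g^{(b_i)}>0$ on a fixed interval around $\xi_i$, and
$g>0$ outside these intervals. By Taylor's formula $g\ge0$, and its
only zero is $\eta_1$, of order exactly $2k$.

Since $2k\le n$, (G1) says that the $2k$ linear conditions
$\ord_\zeta f_c\ge2k$ on $c$ are independent for every $\zeta\in X$.
So $g$ belongs to a continuous family $g_\zeta$ in
$\spn(1,\phi_1,\dots,\phi_n)$, defined for $\zeta$ near $\eta_1$, with
$\ord_\zeta g_\zeta\ge2k$. Taylor's formula again gives $g_\zeta\ge0$
for $\zeta$ close to $\eta_1$. Thus $\kappa_-(S)\ge2k$.
\end{proof}


\section{Convex hulls without closure}\label{nonclosed}

\begin{proof}[Proof of Theorem \ref{openthm}]
Let $\gamma$ be an arc in $S$. Choose $\delta>0$ with
$\gamma((0,\delta])\subset S$, and $e\ge1$ with $t^e\gamma(t)\to0$ for
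$t\to0$. Let $\tilde L\subset\R^{n+1}$ be the closed convex hull of
$\{(\gamma(t),t^{-e})\colon0<t\le\delta\}$. By Theorem
\ref{contactthm},
$\sxdeg(\tilde L)\le1+\lfloor\frac{n+1}2\rfloor=1+\lceil\frac n2\rceil$.
A point of $\tilde L$ is a limit of convex combinations
$\sum_{i=0}^{n+1}\lambda_i(\gamma(t_i),t_i^{-e})$, in which we may
assume that all $\lambda_i$ and $t_i$ converge. The numbers
$\lambda_it_i^{-e}$ stay bounded. So $t_i\to0$ implies $\lambda_i\to0$
and $\lambda_i\gamma(t_i)\to0$. It follows that $\tilde L$ projects
onto $\conv\gamma((0,\delta])$. Now \ref{cover} and \ref{rules} give
the upper bound.

Let $\gamma=(t,\dots,t^n)$ and $K=\conv\gamma((0,\infty))$. If $n$ is
even, the polynomials $(t-c)^n$ show $\kappa_-(\gamma)=n$, and so
$\sxdeg(K)\ge\sxdeg(\ol K)\ge1+\frac n2$ (this case is in \cite{av}).
Let $n=2d-1$. Take a probability measure whose support consists of $0$
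and $d-1$ points $x_i\in(0,1)$. By Lemma \ref{extension} its moment
sequence extends to some $y\in Y_d$. Given $\eps$ and $N$, put
$x=\Lambda_y(\gamma(\eps t^N))$ and $q=\prod_i(t-\eps x_i^N)$. Let
$f_0,f_1$ be the affine-linear functions with $f_0\circ\gamma=q^2$ and
$f_1\circ\gamma=tq^2$. Then $f_1(x)=0$ and $f_0(x)>0$. On $K$, however,
$f_1=0$ implies $f_0=0$. So $x\notin K$, which proves
$\hd(K,\gamma)>d$. By Theorem \ref{localthm}, $\sxdeg(K)\ge d+1$.
\end{proof}


\section{A family of curves in $6$-space}\label{family}

\begin{lab}
For $\alpha,\beta>0$ let $P=P_{\alpha,\beta}$ be the cone of all
$f=\sum_{j=0}^6f_jt^j$ that are non-negative on $[0,\infty)$ and
satisfy
\begin{equation}\label{conics}
f_2,f_4\ge0,\quad f_3\ge-\alpha\sqrt{f_2f_4},\qquad
f_1,f_5\le0,\quad f_3\ge-\beta\sqrt{f_1f_5}.
\end{equation}
It is invariant under the dilations $f(t)\mapsto f(ct)$, $c>0$.
Identifying $f$ with its coefficient vector, $P$ is the cone dual to
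the three curves
$$(1,t,\dots,t^6),\quad(0,0,\alpha,2t,\alpha t^2,0,0),\quad
(0,-\beta,0,2t,0,-\beta t^2,0)\qquad(t>0).$$
The linear form $\ell=x_0-x_1+x_2+x_3+x_4-x_5+x_6$ is positive on
them. Let $S_{\alpha,\beta}$ be their image under $x\mapsto x/\ell(x)$,
a bounded subset of $\{\ell=1\}\cong\R^6$. Then $P$ is the cone of
non-negative affine-linear functions on $K_{\alpha,\beta}$. By
\ref{rules}, $\sxdeg(K_{\alpha,\beta})\le3$ if and only if
$\sxdeg(P)\le3$.
\end{lab}

\begin{lab}
Let $\calC=\sum_{a\ge0}t^a\Sq_3$, and for $N\ge1$ let
$\calC_N=\{f\in\R[t]_{\le6}\colon f(t^N)\in\calC\}$. Only exponents
$a\le6N$ are needed here, so $\sxdeg(\calC_N)\le3$. These cones are
invariant under dilations as well.

We will study polynomials
\begin{equation}\label{special}
f\>=\>q^2\cdot(h_0-\lambda t+h_2t^2),\qquad
q=(t-c)(t-c^{-1})=t^2-st+1,
\end{equation}
with $c\ge1$, so $s\ge2$. Their inner coefficients are
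\begin{gather*}
f_1=-2sh_0-\lambda,\quad f_3=-2s(h_0+h_2)-(s^2+2)\lambda,\quad
f_5=-2sh_2-\lambda,\\
f_2=(s^2+2)h_0+2s\lambda+h_2,\quad f_4=h_0+2s\lambda+(s^2+2)h_2.
\end{gather*}
With $r=c^{1/N}$ we have
$$q(t^N)=(t-r)(t-r^{-1})\sum_{|j|<N}g_jt^{N-1+j},\qquad
g_j=\frac{r^{N-|j|}-r^{|j|-N}}{r-r^{-1}},$$
where $g_j=N-|j|$ if $r=1$. Put $g_j=0$ for $|j|\ge N$, and
$b_j=\sum_ig_ig_{j-i}$. The sequence $(g_j)$ is a positive combination
of indicator functions of symmetric intervals. Hence $(b_j)$ is even
and non-increasing in $|j|$, and it vanishes for $|j|>2N-2$. The
coefficients of $f(t^N)/\bigl((t-r)(t-r^{-1})\bigr)^2$ are the numbers
\begin{equation}\label{coeffs}
h_0b_{j+N}-\lambda b_j+h_2b_{j-N}\qquad(j\in\Z).
\end{equation}
\end{lab}

\begin{lem}\label{small}
For every $\beta>0$ we have $\sxdeg(P_{\alpha,\beta})\le3$ for all
sufficiently small $\alpha>0$.
\end{lem}

\begin{proof}
Fix $N>2\beta^2+1$. We show $P\subset\calC_1+\calC_N$ for small
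$\alpha$. This suffices, since $P$ is then the intersection of
$\calC_1+\calC_N$ with the second-order cone representable set
\eqref{conics}.

Let $f\in P$. Subtracting non-negative multiples of $1$ and of
$(t^3-a^3)^2$, where $a>0$, preserves \eqref{conics}, and these
polynomials lie in $\calC_1$. Subtract a constant so that $f$ has
minimum $0$ on $[0,\infty)$, say at $a$. If $a>0$, subtract a multiple
of $(t^3-a^3)^2$ so that the continuous function $f/(t^3-a^3)^2$ has
minimum $0$ on $[0,\infty]$. Now either $f_0f_6=0$, or $f$ has four
positive zeros, with even multiplicities. In the first case
$f\in\calC_1$, because polynomials of degree $\le5$ that are
non-negative on $[0,\infty)$ lie in $\Sq_3+t\,\Sq_3$. In the second
case a dilation brings $f$ into the form \eqref{special}, with
$h_0,h_2>0$. If $\lambda\le0$, then again $f\in\calC_1$.

So let $\lambda>0$, and put $h=\min\{h_0,h_2\}$, $H=\max\{h_0,h_2\}$.
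Since $f_2,f_4\le s|f_3|$, the first condition in \eqref{conics} gives
$s\ge1/\alpha$. For small $\alpha$ we therefore have $s\ge\beta$.
Non-negativity of $f$ gives $\lambda\le2H\le sH$. So the second
condition in \eqref{conics} implies
$$8s^3H\lambda\>\le\>f_3^2\>\le\>\beta^2f_1f_5\>\le\>
3\beta^2sH(2sh+\lambda),$$
from which $\lambda\le2\beta^2h/s$. For $s\to\infty$ we have
$s\sim r^N$, $b_0\sim r^{2N-2}$ and $b_N\sim(N-1)r^{N-2}$, so
$sb_N/b_0\to N-1>2\beta^2$. Hence $\lambda b_0\le hb_N$ as soon as
$\alpha$ is small in terms of $\beta$. For $|j|\le2N$, one of
$b_{j\pm N}$ is at least $b_N$, while $b_j\le b_0$. So all numbers
\eqref{coeffs} are non-negative, and $f\in\calC_N$.
\end{proof}

\begin{lem}\label{large}
There is a constant $C$ such that $\sxdeg(P_{\alpha,\beta})\ge4$
whenever $\alpha$ is sufficiently small and
$\beta\ge C\log(1/\alpha)$.
\end{lem}

\begin{proof}
Take $f$ as in \eqref{special}, with $c=\alpha^{-2}$, $h_0=h_2=1$ and
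$\lambda=44\log(c)/c$. For small $\alpha$ we have $\log c\ge1$ and
$\lambda\le2$. Moreover $|f_3|=O(c\log c)$, $f_2=f_4\ge c^2$ and
$|f_1|=|f_5|\ge2c$. So $f\in P$ under the hypotheses, if $C$ is large.

Assume $\sxdeg(P)\le3$. Apply Theorem \ref{localthm} to the dual cone
$P^*\subset\R^7$ and the arc $(1,t,\dots,t^6)$. As $P$ is invariant
under dilations, we get $N$ such that $\Lambda_y(f(T^Nt^N))\ge0$ for
all $T>0$ and all $y\in Y_3$ with $y_0=1$, hence for all $y\in Y_3$.
By Lemma \ref{extension}, $tf(T^Nt^N)$ satisfies the hypothesis of
Lemma \ref{duality}. Rescaling $t$, we obtain
$$tf(t^N)\>=\>\sum_{a=0}^{6N+1}t^a
\bigl(t\sigma_a+(1-t/T)\tau_a\bigr)$$
with $\sigma_a,\tau_a\in\Sq_3$ depending on $T$. For $T\ge2$ all
summands are non-negative on $[0,1]$, so $\sigma_a$ and $\tau_a$ stay
bounded. Letting $T\to\infty$ gives $tf(t^N)\in\calC$. In such a
representation, each element of $\Sq_3$ vanishes at $r$ and $r^{-1}$,
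so it is a non-negative multiple of $(t-r)^2(t-r^{-1})^2$. The numbers
\eqref{coeffs} are therefore non-negative, and $j=0$ gives
$\lambda\le2b_N/b_0$.

To estimate $b_N/b_0$ we may drop the common denominator of the $g_j$.
Then $g_jg_{N-j}\le c$, so $b_N\le Nc$. For $0\le j\le N/(2\log c)$ we
have $g_j\ge cr^{-j}(1-c^{-1})\ge c/(2\sqrt{\mathrm e})$, so
$b_0\ge Nc^2/(8\mathrm e\log c)$. Thus
$2b_N/b_0\le16\mathrm e\log(c)/c<\lambda$, whatever the value of $N$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsathm}]
Let $\beta^*(\alpha)=\sup\{\beta\colon\sxdeg(K_{\alpha,\beta})\le3\}$.
For $\alpha\to0$ we have $\beta^*(\alpha)\to\infty$ by Lemma
\ref{small}, and $\beta^*(\alpha)\le C\log(1/\alpha)$ by Lemma
\ref{large}. A semialgebraic function that tends to infinity grows like
a positive power of $1/\alpha$. So the set in the theorem is not
semialgebraic.

Since $t^6\in P$, we have $\kappa_+(S_{\alpha,\beta})=6$. For
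$\alpha<1$ no nonzero $f\in P$ has six positive zeros, because then
$f_3<0$ and $f_3^2\ge f_2f_4$ by Newton's inequalities. The other two
curves are conics, so $\kappa_-(S_{\alpha,\beta})\le4$. Hence the upper
bound of Theorem \ref{contactthm} is strict in the situation of Lemma
\ref{small}, and the lower bound is strict in that of Lemma
\ref{large}.
\end{proof}


\end{document}
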